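# Higgs and Coulomb indices of Chern–Simons theories coupled to $T_N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gauging the flavor symmetry of the 3d $T_N$ theory with Chern–Simons levels obeying $\sum 1/k_i=0$ gives an $\mathcal N=4$ theory. Closed forms for the Higgs and Coulomb limits of its index have been available for $N=2$, where the matter is free. We derive them for all $N$. Whenever the index converges, the Higgs index is the monopole formula of $SU(N)$ with $g$ adjoint hypermultiplets, where $g$ is the genus of a surface fixed by the levels. For $|k_i|\ge N$ the Coulomb index equals that of the ungauged theory, and this bound is sharp. We also prove a gluing formula for bipartite webs of $T_N$ theories.

## 1 Introduction

The superconformal index of a 3d $\mathcal N=4$ theory depends on two fugacities, $h=xt^2$ and $c=xt^{-2}$ (called $q$ and $\tilde q$ in [1]). Its limits $c\to0$ and $h\to0$ are the Higgs and Coulomb indices, which count chiral operators on the two branches of vacua [4].

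Let $T_{N,r}$ be the 3d reduction of the class S theory on a sphere with $r\ge3$ full punctures, so that $T_N=T_{N,3}$. Extending [5], Assel, Tachikawa and Tomasiello [3] showed that gauging its $SU(N)^r$ symmetry with $\mathcal N=3$ Chern–Simons (CS) multiplets gives $\mathcal N=4$ supersymmetry if
$$\sum_{i=1}^r\frac1{k_i}=0. \tag{1.1}$$
The same holds for bipartite webs of such theories.

The closest earlier results are those of Li, Xie and Yan [1] and of Comi, Harding and Mekareeya [2]. Both found the Higgs and Coulomb indices for one and for two copies of $T_2$. Series expansions for $T_3$ were studied in [2], and [1] left general $T_N$ as an open problem. More recently, [6] took limits of the indices of $\mathcal N=3$ quivers, including that of $T[U(2)]$. To our knowledge no closed formula was known for $T_N$ with $N\ge3$.

As in [1, 2], we define the $T_N$ index with background fluxes through its star-shaped mirror [7]. We obtain the following for every $N\ge2$.

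1. For one $T_{N,r}$, put $d=\mathrm{lcm}(|k_i|)$ and $2g-2=d\,(r-2-\sum_i1/|k_i|)$. The index converges exactly when $g\ge2$. The Higgs index is then the Coulomb branch Hilbert series of $SU(N)$ with $g$ adjoint hypermultiplets.
2. If all $|k_i|\ge N$, the Coulomb index is that of $T_{N,r}$. At $|k_i|=N-1$ it changes, and we compute the change.
3. Both indices of a web obey a gluing formula. If every gauge group couples to two matter blocks, it holds for all levels satisfying (1.1) at each block.

These are statements about the localization formula. We do not prove isomorphisms of moduli spaces, and the Coulomb index remains open when a gauge group attached to a single $T_{N,r}$ has $|k|\le N-2$.

Section 2 analyzes one tail of the mirror quiver. Section 3 treats one $T_N$, and section 4 treats webs. Appendix A collects facts on Hall–Littlewood polynomials, and appendix B proves a technical lemma.

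## 2 The index of $T[SU(N)]$ with background fluxes

For $v\in\mathbb R^N$, let $v^+$ be its decreasing rearrangement, and call $v$ dominant if $v=v^+$. Put $S_p(v)=v_1+\dots+v_p$. With $\rho$ the Weyl vector and $W$ the Weyl group, define the seminorm
$$\|v\|=\tfrac12\sum_{i<j}|v_i-v_j|=\max_{w\in W}\,v\cdot w\rho .$$
If $S_N(v)=0$, then $\|v\|=\sum_{p<N}S_p(v^+)$. Let $Q$ be the lattice of integer vectors with zero sum, $Q^+$ its dominant part, and $\theta=(1,0,\dots,0,-1)$.

Set $\xi=-x$, so that $\xi^2=hc$, and $(a)_\infty=\prod_{j\ge0}(1-a(hc)^j)$. A hypermultiplet and a $U(l)$ vector multiplet of the mirror quiver contribute
$$H(w,s)=h^{|s|/2}\prod_\pm\frac{(hc^{1/2}\xi^{|s|}w^{\pm1})_\infty}{(c^{1/2}\xi^{|s|}w^{\pm1})_\infty},$$
$$V_l(u,s)=\frac{(c)_\infty^l}{(h)_\infty^l}\prod_{i\ne j}h^{-|s_{ij}|/2}\Big(1-\xi^{|s_{ij}|}\frac{u_i}{u_j}\Big)\frac{(c\,\xi^{|s_{ij}|}u_i/u_j)_\infty}{(h\,\xi^{|s_{ij}|}u_i/u_j)_\infty},$$
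where $s_{ij}=s_i-s_j$. We call the monomial $a$ in any factor $1-a$ a *letter*.

The theory $T[SU(N)]$ is the quiver $U(1)-\cdots-U(N-1)-[N]$ of [8]. Give node $l$ fugacities $u^l$ and fluxes $s^l$, with $(u^N,s^N)=(y,n)$. Let $(z,m)$, with $m\in Q^+$, be the fugacity and flux of the topological $SU(N)$. The index is
$$K(y,n;z,m)=\sum_s z^{\lambda}\oint\prod_{l<N}\Big[[du^l]\,V_l(u^l,s^l)\prod_{i,j}H\Big(\frac{u^l_i}{u^{l+1}_j},s^l_i-s^{l+1}_j\Big)\Big]\prod_{l=1}^N\Big(\frac{\det u^l}{\det u^{l-1}}\Big)^{m_l}. \tag{2.1}$$
Here $\lambda_l=\sum_is^l_i-\sum_is^{l-1}_i$, and node $0$ is empty. Flux sums always run over dominant fluxes. The measure $[du]$ is $\prod_i du_i/(2\pi iu_i)$ divided by the order of the stabilizer of the flux in the Weyl group.

### 2.1 Monopole charges

The prefactors in (2.1) multiply to $h^{\Delta(s)}$, where
$$\Delta(s)=\sum_{l<N}\Big(\tfrac12\sum_{i,j}|s^l_i-s^{l+1}_j|-2\|s^l\|\Big).$$
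No letter carries a negative power of $h$. For $\sigma\in\mathbb Z$, put $F_l(\sigma)=\#\{i:s^l_i>\sigma\}$ and $\delta_l=F_l-F_{l-1}$.

**Lemma 1.** With $a_+=\max(a,0)$, and for $1\le p<N$,
$$\Delta(s)=\|n\|+\tfrac12\sum_{l,\sigma}\delta_l(\delta_l-1), \tag{2.2}$$
$$\Delta(s)\ge\|n\|+S_p(\lambda^+)-S_p(n^+), \tag{2.3}$$
$$\Delta(s)\ge\|n\|+\frac{(\|\lambda\|-\|n\|)_+}{N-1}. \tag{2.4}$$
For fixed $n$, only finitely many $s$ have $\Delta(s)$ below a given bound. If $n=0$, then $\Delta(s)=0$ only for $s=0$.

*Proof.* Count $|a-b|$ as the number of integers $\sigma$ with $\min(a,b)\le\sigma<\max(a,b)$. Writing $F=F_l$ and $F'=F_{l+1}$, the quantity $\frac12\sum_{i,j}|s^l_i-s^{l+1}_j|-\|s^l\|-\|s^{l+1}\|$ becomes
$$\tfrac12\sum_\sigma\big[F(l+1-F')+F'(l-F)-F(l-F)-F'(l+1-F')\big]=\tfrac12\sum_\sigma\delta_{l+1}(\delta_{l+1}-1).$$
Summing over $l$ and using $\delta_1\in\{0,1\}$ gives (2.2).

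Every integer $\delta$ satisfies $\frac12\delta(\delta-1)\ge\max(\delta-1,-\delta,0)$, and $\sum_l\delta_l=F_N$. So for any set $I$ of $p$ indices,
$$\sum_{l\in I}\delta_l-\min(p,F_N)\le\tfrac12\sum_l\delta_l(\delta_l-1).$$
Summed over $\sigma\ge-R$ with $R$ large, the left side is $\sum_{l\in I}\lambda_l-S_p(n^+)$. This proves (2.3). Averaging over $p$ and using $\Delta\ge\|n\|$ gives (2.4).

Finally, suppose an entry of $s$ lies at distance $R$ outside the range of $n$. Then for $R$ values of $\sigma$ some $\delta_l\notin\{0,1\}$, so $\Delta\ge\|n\|+R$. ∎

### 2.2 The Higgs limit

The mixed CS term in (2.1) equals $(\det y)^{m_N}\prod_{l<N}(\det u^l)^{g_l}$, where $g_l=m_l-m_{l+1}\ge0$. Substitute
$$u^l=c^{(N-l)/2}v^l. \tag{2.5}$$
The determinants produce $c^{\frac12\sum_l l(N-l)g_l}=c^{\|m\|}$, and no letter acquires a negative power of $c$. Hence every term of $K$ is divisible by $c^{\|m\|}$.

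The leading term involves the Hall–Littlewood polynomials $P_\kappa$ and the functions $R_\nu$ of appendix A.

**Lemma 2.** Let $m$ take the values $M_1>\dots>M_a$ on blocks of sizes $N_1,\dots,N_a$, and split $z$ into the corresponding blocks $z^{(j)}$. Then
$$c^{-\|m\|}K\big|_{c=0}=h^{\|n\|}\sum_{n=n^1\sqcup\dots\sqcup n^a}\ \prod_jR_{n^j}(z^{(j)})\prod_{\sigma}P_{\kappa^\sigma}(y^\sigma). \tag{2.6}$$
The sum is over splittings of the multiset $n$ into multisets $n^j$ of size $N_j$. The variables $y^\sigma$ are the $y_i$ with $n_i=\sigma$. The weight $\kappa^\sigma$ contains $M_j$ once for each occurrence of $\sigma$ in $n^j$.

*Proof.* After (2.5), only letters of zero flux survive at $c=0$, so the integral factorizes over the flux values $\sigma$. Fix $\sigma$, and let $d_l$ be its multiplicity in $s^l$. Node $l$ gives the measure $d\mu_{d_l}$ of (A.1) times $(\det v^l)^{g_l}$. The hypermultiplets give the Cauchy kernel
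$$\prod_{i,j}\frac{1-hv^{l+1}_j/v^l_i}{1-v^{l+1}_j/v^l_i}.$$

Integrate the nodes in order using (A.3), starting from the empty partition. At node $l$ the function $P_\kappa$ becomes $P_{\kappa'}/\varphi_{d_l-\ell(\kappa')}$, where $\kappa'=\kappa+(g_l,\dots,g_l)$ with $d_l$ entries. The result vanishes unless $\ell(\kappa')\le d_{l+1}$. If $g_l>0$, then $\ell(\kappa')=d_l$, and the length never decreases afterwards. Thus the integral is nonzero exactly when
$$s^l\subset s^{l'}\quad\text{as multisets, whenever } g_l>0 \text{ and } l'>l .$$

Put $l_j=N_1+\dots+N_j$ and $n^j=s^{l_j}\setminus s^{l_{j-1}}$. For $l_{j-1}<l\le l_j$, write $s^l=s^{l_{j-1}}\sqcup\tilde s^{\,l-l_{j-1}}$. Removing the common part changes neither $\delta_l$ nor $\lambda_l$. The factors $1/\varphi$ are those of the multiplicities in $\tilde s$ when $l<l_j$, and equal $1$ when $l=l_j$. By (2.2), the sum over $\tilde s$ is therefore $h^{-\|n^j\|}$ times the monopole formula (A.6), which is $R_{n^j}(z^{(j)})$. The final partition, shifted by $m_N$, is $\kappa^\sigma$. ∎

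Convergence at small levels requires some control of the subleading terms as well.

**Lemma 3.** Let $B\ge0$ be an integer. Suppose $z^\lambda$ occurs in $K$ at order $c^b$ with $b\le\|m\|+B$. If $g_l>2NB$, then $S_l(\lambda)$ is the sum of $l$ of the entries of $n$.

The proof is in appendix B.

In the opposite limit with $n=0$, only $s=0$ survives, by Lemma 1. The remaining integral is the baryonic generating function of $T[SU(N)]$, which is known [10, 11]:
$$K(y,0;z,m)\big|_{h=0}=G_m(y;c),\qquad G_m(y;h):=h^{\|m\|}R_m(y;h). \tag{2.7}$$

## 3 CS theories with one $T_N$

Gauging the topological symmetry of one tail at level $k\ne0$ gives
$$L_k(y,n)=\sum_{m\in Q^+}\oint[dz]\,z^{km}Z_{vec}(z,m)\,K(y,n;z,m),$$
$$Z_{vec}=(hc)^{-\|m\|}\prod_{i\ne j}\big(1-\xi^{|m_{ij}|}z_i/z_j\big),$$
where $z$ runs over the torus of $SU(N)$. The central node of the mirror is $U(N)/U(1)$. It contributes $V=V_N\,(h)_\infty/(c)_\infty$, and its flux $n$ is defined up to a common shift. The full index is
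$$\mathcal I=\sum_n\oint[dy]\,V(y,n)\prod_{i=1}^rL_{k_i}(y,n). \tag{3.1}$$
We say that an index *converges* if, for all $A$ and $B$, only finitely many fluxes contribute to the monomials $h^ac^b$ with $a\le A$ and $b\le B$.

The $z$ integral vanishes unless $N$ divides $S_N(n)$, so we take $n\in Q$. Applying the Weyl denominator formula twice gives
$$Z_{vec}=\sum_{w,w'\in W}\epsilon(ww')\,\xi^{-m\cdot(w\rho+w'\rho)}z^{w'\rho-w\rho}. \tag{3.2}$$
The $z$ integral then imposes the Gauss law
$$km+\lambda=w\rho-w'\rho. \tag{3.3}$$

### 3.1 The Higgs index

**Proposition 4.** Let $k\ne0$.

(a) $L_k$ has no negative powers of $c$. At order $c^0$, flux $m$ contributes $h^{\|n\|-\|m\|}y^{-n/k}$ if $n$ is a permutation of $-km$, and $0$ otherwise.

(b) For every $B$ there is a constant $C=C(N,k,B)$ with the following property. Terms of order $c^b$ with $b\le B$ have $\|m\|\le\|n\|/|k|+C$, and their $h$-exponent is at least $(1-1/|k|)\|n\|-C$.

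*Proof.* (a) The factor $c^{\|m\|}$ in $K$ cancels the factor $c^{-\|m\|}$ in $Z_{vec}$. At $c=0$, the rest of $Z_{vec}$ is the Haar weight of the blocks $z^{(j)}$, and $z^{km}=\prod_j(\det z^{(j)})^{kM_j}$. Insert (2.6). By (A.5), the integral over block $j$ is $1$ if every entry of $n^j$ equals $-kM_j$, and $0$ otherwise. In the first case $P_{\kappa^\sigma}(y^\sigma)=(\det y^\sigma)^{-\sigma/k}$.

(b) Let $n^*=(-\mathrm{sgn}(k)\,n)^+$, and let $O(1)$ denote quantities bounded in terms of $N,k,B$. Lemma 3 and (3.3) give
$$S_l(|k|m)\le S_l(n^*)+O(1) \tag{3.4}$$
for every $l$ with $g_l>2NB$. It also holds trivially for $l=0,N$. Between two consecutive such values of $l$, the entries of $m$ differ by $O(1)$. There the left side is linear in $l$ up to $O(1)$, while $S_l(n^*)$ is concave. So (3.4) holds for all $l$, and summing over $l$ gives $|k|\,\|m\|\le\|n\|+O(1)$. By Lemma 1, the $h$-exponent is at least $\|n\|-\|m\|$. ∎

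Let $\varphi_j=\prod_{i=1}^j(1-h^i)$. The $SU(N)$ dressing factor of [9] is
$$\Pi(\nu)=\frac{1-h}{\prod_\sigma\varphi_{\mathrm{mult}_\sigma(\nu)}},$$
where $\mathrm{mult}_\sigma(\nu)$ is the multiplicity of $\sigma$ in $\nu$.

**Theorem 5.** Assume (1.1), and put
$$\chi=r-2-\sum_i\frac1{|k_i|},\qquad d=\mathrm{lcm}(|k_i|),\qquad 2g-2=d\chi .$$
The index (3.1) converges if and only if $\chi>0$. It is then a power series in $c^{1/2}$ whose coefficients are Laurent series in $h^{1/2}$, and its constant term is
$$\boxed{\ \mathcal I_H=\sum_{\nu\in Q^+}h^{(g-1)\sum_{i<j}|\nu_i-\nu_j|}\,\Pi(\nu).\ } \tag{3.5}$$

*Proof.* The factor $V$ is $h^{-2\|n\|}$ times a power series in $h^{1/2}$ and $c^{1/2}$. By Proposition 4(b), up to order $c^B$ the sector $n$ has $h$-exponent at least $\chi\|n\|-O(1)$, and it involves finitely many fluxes $m_i$. This proves convergence for $\chi>0$.

At order $c^0$, Proposition 4(a) requires $n\in k_iQ$ for all $i$, that is, $n=d\nu$ with $\nu\in Q^+$. The tails then multiply to
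$$h^{\sum_i(1-1/|k_i|)\|n\|}\;y^{-n\sum_i1/k_i}.$$
The $y$-dependence cancels by (1.1). By (A.2), the central node integrates to $h^{-2\|n\|}\Pi(n)$. Hence the sector $n=d\nu$ contributes $h^{d\chi\|\nu\|}\Pi(\nu)$, which gives (3.5). If $\chi\le0$, infinitely many sectors contribute at non-positive powers of $h$. ∎

Formula (3.5) is the monopole formula [9] of $SU(N)$ with $g$ adjoint hypermultiplets. By Riemann–Hurwitz, $g$ is the genus of the cyclic cover $Y^d=\prod_i(X-X_i)^{d/k_i}$ of the sphere. In particular it is an integer. The Seifert manifold associated with the theory in [3] is a $\mathbb Z_d$ quotient of this surface times a circle.

For $r=3$, (1.1) gives $\chi=1-2/\min_i|k_i|$. The convergence condition is therefore $\min_i|k_i|\ge3$, independently of $N$.

### 3.2 The Coulomb index

For $|k|\ge N-1$, define
$$J_k=\begin{cases}G_0,&|k|\ge N,\\ G_0-G_\theta,&|k|=N-1.\end{cases}$$
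Here $G_0$ is the Hilbert series of the nilpotent cone. By [14], $G_0-G_\theta$ is that of the subregular locus $X^{N-1}=0$.

**Proposition 6.** If $|k|\ge N-1$, every term of $L_k(y,n)$ has $h$-exponent at least $(1-1/|k|)\|n\|$. Moreover $L_k(y,0)|_{h=0}=J_k(y;c)$.

*Proof.* The vectors $w\rho-w'\rho$ and $w\rho+w'\rho$ are orthogonal. Pairing (3.3) with the second gives
$$\tfrac12\,m\cdot(w\rho+w'\rho)=-\frac{\lambda\cdot(w\rho+w'\rho)}{2k}\le\frac{\|\lambda\|}{|k|}. \tag{3.6}$$
By (3.2) and (2.4), the $h$-exponent is therefore at least
$$\Delta(s)-\frac{\|\lambda\|}{|k|}\ \ge\ \Big(1-\frac1{|k|}\Big)\|n\|+\Big(\frac1{N-1}-\frac1{|k|}\Big)\big(\|\lambda\|-\|n\|\big)_+ . \tag{3.7}$$
This proves the first claim.

Now let $n=0$, and consider a term of order $h^0$. Equality must hold in (3.6) and (3.7), and the letters of the tail must contribute no power of $h$. We claim that $\lambda=0$. For $|k|\ge N$ this follows from (3.7).

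Suppose $|k|=N-1$ and $\lambda\ne0$. Equality in (2.4) forces equality in (2.3) for every $p$, so $\lambda^+$ is a multiple of $\theta$. Equality in (3.6) then puts the two extreme entries of $w\rho$ and $w'\rho$ in the same positions, namely those where $\lambda\ne0$. The other entries of $w\rho-w'\rho$ are smaller than $|k|$ in absolute value. So (3.3) gives $km=-\lambda$, and $m\cdot\lambda\ne0$.

Rescale $u^l_i\to\tau^{s^l_i}u^l_i$. The mixed CS term scales by $\tau^{m\cdot\lambda}$, while letters of zero flux are invariant. All other letters carry a positive power of $h$. The integral at order $h^0$ therefore vanishes, which proves the claim.

With $\lambda=0$, the left side of (3.6) vanishes, so $\Delta(s)=0$ and $s=0$. The Gauss law becomes $km=w\rho-w'\rho$, and the entries on the right are at most $N-1$ in absolute value. There are two cases.

- $m=0$ and $w=w'$. These $N!$ pairs, divided by $N!$, give $G_0$ by (2.7).
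- $|k|=N-1$ and $m=\theta$. Then $w\rho$ and $w'\rho$ differ by exchanging their extreme entries. These $(N-2)!$ pairs have sign $-1$ and are divided by $(N-2)!$, so they give $-G_\theta$. ∎

Define the Molien–Weyl integral
$$\mathcal C[f_1,\dots,f_r](h)=\frac{(1-h)^{N-1}}{N!}\oint\prod_i\frac{dy_i}{2\pi iy_i}\prod_{i\ne j}\Big(1-\frac{y_i}{y_j}\Big)\Big(1-h\frac{y_i}{y_j}\Big)\prod_{e=1}^rf_e(y;h).$$
By (2.7), $\mathcal C[G_{m_1},\dots,G_{m_r}](c)$ is the Coulomb index of $T_{N,r}$ with background fluxes $m_e$.

**Theorem 7.** If $\chi>0$ and all $|k_i|\ge N-1$, then $\mathcal I$ is a power series in $h^{1/2}$ and $c^{1/2}$, and
$$\mathcal I_C=\mathcal C[J_{k_1},\dots,J_{k_r}](c). \tag{3.8}$$
In particular, if all $|k_i|\ge N$, it equals the Coulomb index of the ungauged $T_{N,r}$.

*Proof.* By Proposition 6, the sector $n$ has $h$-exponent at least $\chi\|n\|$. So only $n=0$ survives at $h=0$. There $[dy]\,V$ reduces to the measure in $\mathcal C$, and each tail reduces to $J_{k_i}$. ∎

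### 3.3 Examples

Take $r=3$ and put $\tau=h^{2g-2}$.

For $N=2$, (3.5) sums to
$$\mathcal I_H=\frac{1+h\tau}{(1-h^2)(1-\tau)}.$$
This is the result of [1, 2], with the integer $D$ of [1] equal to $2g-1$.

For $N=3$, the weight $\nu$ has Dynkin labels $a\equiv b \pmod 3$, and $\|\nu\|=a+b$. Summing over the origin, the walls and the interior of the chamber gives
$$\mathcal I_H=\frac1{(1-h^2)(1-h^3)}+\frac{2\tau^3}{(1-h)(1-h^2)(1-\tau^3)}+\frac{\tau^2(1+\tau^2+\tau^4)}{(1-h)^2(1-\tau^3)^2}.$$
Convergence implies $|k_i|\ge3$, so Theorem 7 always applies. The mirror of $T_3$ is the affine $E_6$ quiver, whose Higgs branch is the $E_6$ Kleinian singularity [15]. Hence
$$\mathcal I_C=\frac{1-c^{12}}{(1-c^3)(1-c^4)(1-c^6)}.$$

The bound $|k_i|\ge N$ in Theorem 7 is sharp. To first order, $G_0=1+c\chi_{\rm adj}$, and the $c$-dependent part of the measure is $1-c\chi_{\rm adj}$. Also $R_\theta=\chi_{\rm adj}+O(c)$, and $R_\theta$ contains no singlet by (A.5). Therefore
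$$\mathcal C[G_\theta,G_0,G_0](c)=c^N+O(c^{N+1}).$$
A level $|k|=N-1$ thus removes one Coulomb branch operator of dimension $N$. This happens for $T_4$ at levels $(-3,6,6)$.

For $N\le4$, Theorems 5 and 7 give both indices of every convergent theory with one $T_N$. For each larger $N$, the Coulomb index is missing for only finitely many triples of levels.

## 4 CS theories coupled to a web of $T_N$'s

A web is a finite graph with white and black vertices. A white vertex $v$ carries $T_{N,r_v}$, and a black vertex carries the same theory with $h\leftrightarrow c$. Each of the $r_v\ge3$ lines at $v$ is either an *edge* to a vertex of the opposite color or a *leg* with a free end.

Each line $e$ carries an $SU(N)$ CS multiplet of level $k_e\ne0$, and (1.1) holds at every vertex. Put
$$\chi_v=r_v-2-\sum_{\text{legs at }v}\frac1{|k_e|},\qquad d_v=\mathop{\rm lcm}_{e\ni v}|k_e|,\qquad 2g_v-2=d_v\Big(r_v-2-\sum_{e\ni v}\frac1{|k_e|}\Big).$$

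Let a bar denote $h\leftrightarrow c$. The index has a factor $V$ or $\bar V$ for each vertex and a factor $L_k$ or $\bar L_k$ for each leg. Each edge contributes
$$E_k=\sum_{m\in Q^+}\oint[dz]\,z^{km}Z_{vec}(z,m)\,K(y,n;z,m)\,\bar K(y',n';z,m). \tag{4.1}$$

### 4.1 The gluing formula

**Theorem 8.** Suppose all $\chi_v>0$ and every leg at a black vertex has $|k_e|\ge N-1$. Then the index converges, and
$$\boxed{\ \mathcal I_H=\sum_{\{\nu_w\in Q^+\}}\ \prod_{w\ \rm white}h^{(2g_w-2)\|\nu_w\|}\,\Pi(\nu_w)\prod_{b\ \rm black}\mathcal C\big[\{f_e\}_{e\ni b}\big](h).\ } \tag{4.2}$$
For a leg, $f_e=J_{k_e}$. For an edge from $b$ to $w$, $f_e=G_{m_e}$ with $m_e=(-d_w\nu_w/k_e)^+$.

The same statement with the colors exchanged and $h\leftrightarrow c$ gives the Coulomb index. For a web without legs, all hypotheses hold automatically.

*Proof.* In (4.1), $K$ is divisible by $c^{\|m\|}$ and $\bar K$ by $h^{\|m\|}$. Together they cancel the prefactor of $Z_{vec}$. Let $\lambda,\lambda'$ be the $z$-weights of the two tails. By (2.4), a term $h^ac^b$ of $E_k$ has
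$$a\ge\|n\|+\frac{(\|\lambda\|-\|n\|)_+}{N-1},\qquad b\ge\|n'\|+\frac{(\|\lambda'\|-\|n'\|)_+}{N-1}. \tag{4.3}$$
The Gauss law gives $|k|\,\|m\|\le\|\lambda\|+\|\lambda'\|+2\|\rho\|$. So for every $k\neq0$, the sum over $m$ in $E_k$ converges.

Now collect the powers of $c$ in the whole web. White vertices and their legs give non-negative exponents. At a black vertex $b$:

- $\bar V$ gives at least $-2\|n_b\|$;
- each edge gives at least $\|n_b\|$, by (4.3);
- each leg gives at least $(1-1/|k_e|)\|n_b\|$, by Proposition 6.

The total $c$-exponent is thus at least $\sum_b\chi_b\|n_b\|$.

Up to total order $c^B$, each white leg is needed only up to order $c^B$. Black vertices and their legs have no negative powers of $h$. So Proposition 4(b) and (4.3) bound the $h$-exponent below by $\sum_w\chi_w\|n_w\|-O(1)$. Finitely many $n_v$ therefore contribute to any bounded order. For each of them, finitely many $m_e$ contribute, by Proposition 4(b) and the convergence of $E_k$. This proves convergence.

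At order $c^0$, all $n_b=0$. By (2.7), $\bar K$ becomes $G_m(y';h)$, which is independent of $z$. Proposition 4(a) then evaluates each edge:
$$E_k\big|_{c=0}=h^{(1-1/|k|)\|n\|}\,y^{-n/k}\,G_{(-n/k)^+}(y';h)\qquad\text{for } n\in kQ,$$
and $E_k|_{c=0}=0$ otherwise. The white vertices are now integrated as in Theorem 5, and the black vertices as in Theorem 7. ∎

### 4.2 Examples

For two copies of $T_N$ joined by three edges, both indices are given by the same function:
$$\mathcal I_H=\sum_{\nu\in Q^+}h^{(2g-2)\|\nu\|}\,\Pi(\nu)\;\mathcal C\big[G_{(-d\nu/k_1)^+},G_{(-d\nu/k_2)^+},G_{(-d\nu/k_3)^+}\big](h).$$
This holds for every $N$ and all levels obeying (1.1).

For $N=2$ the matter is free. With $m_i=(a_i,-a_i)$, its Coulomb index is
$$\mathcal C[G_{m_1},G_{m_2},G_{m_3}]=h^{\frac14\sum_{\pm,\pm,\pm}|\pm a_1\pm a_2\pm a_3|}.$$
The sum becomes $(1+h^{d+1})/[(1-h^2)(1-h^d)]$, in agreement with [1, 2].

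Finally, consider the web of four $T_2$'s in section 4.3 of [1], with levels $(-2,4,4,4,4,-2)$. Write $\nu_1=(a,-a)$ and $\nu_2=(b,-b)$. Both white vertices have $g_w=1$, and the black vertices see the fluxes $(2a,b,b)$ and $(a,a,2b)$. The summand of (4.2) is $h^{4\max(a,b)+2a+2b}\,\Pi(\nu_1)\Pi(\nu_2)$, so
$$\mathcal I_H=\frac1{(1-h^2)^2}+\frac{2h^6}{(1-h)(1-h^2)(1-h^6)}+\frac{h^8(1+h^6)}{(1-h)^2(1-h^6)(1-h^8)}.$$
Its plethystic logarithm is $2h^2+2h^6+O(h^7)$. This matches the Higgs limit of the expansion through order $x^6$ given in [1].

## 5 Conclusion

The Higgs index of a CS theory coupled to $T_N$ depends on the levels only through the genus $g$. The Coulomb index is independent of the levels once all $|k_i|\ge N$. Webs combine these two results through the gluing formula (4.2).

Two questions remain open. Formula (3.5) suggests that the Higgs branch is isomorphic to the Coulomb branch of $SU(N)$ with $g$ adjoints, but we have compared only Hilbert series. Also, for $|k|\ge N-1$ the function $J_k$ is the Hilbert series of the locus $X^{|k|}=0$ in $\mathfrak{sl}_N$. We conjecture that (3.8) holds with this definition of $J_k$ at smaller levels too, where the bound (3.7) no longer suffices.

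## A Hall–Littlewood polynomials

We use [13, chapter III] with parameter $h$. The polynomials $P_\kappa(v_1,\dots,v_d)$ are extended to all dominant $\kappa\in\mathbb Z^d$ by $P_{\kappa+(1,\dots,1)}=\det v\cdot P_\kappa$. For the measure
$$d\mu_d=\frac{1}{d!\,(1-h)^d}\prod_{i\ne j}\frac{1-v_i/v_j}{1-hv_i/v_j}\prod_i\frac{dv_i}{2\pi iv_i}, \tag{A.1}$$
they satisfy
$$\oint d\mu_d\,P_\kappa(v)P_{\kappa'}(v^{-1})=\frac{\delta_{\kappa\kappa'}}{\prod_{\sigma\in\mathbb Z}\varphi_{\mathrm{mult}_\sigma(\kappa)}}. \tag{A.2}$$

The Cauchy identity expands $\prod_{i,j}(1-hv'_j/v_i)/(1-v'_j/v_i)$ as a sum over partitions $\kappa$ of $P_\kappa(v^{-1})P_\kappa(v')\prod_{\sigma>0}\varphi_{\mathrm{mult}_\sigma(\kappa)}$. Let $\ell(\kappa)$ be the number of nonzero parts. It follows that
$$\oint d\mu_d\,P_\kappa(v)\prod_{i,j}\frac{1-hv'_j/v_i}{1-v'_j/v_i}=\frac{P_\kappa(v')}{\varphi_{d-\ell(\kappa)}} \tag{A.3}$$
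if $\kappa$ is a partition and $\ell(\kappa)$ is at most the number of variables $v'$. Otherwise the integral vanishes.

For dominant $\nu\in\mathbb Z^M$, define
$$R_\nu(z;h)=\frac{P_\nu(z)\prod_\sigma\varphi_{\mathrm{mult}_\sigma(\nu)}}{(1-h)^M\prod_{i\ne j}(1-hz_i/z_j)}. \tag{A.4}$$
Then (A.2) gives
$$\frac1{M!}\oint\prod_i\frac{dz_i}{2\pi iz_i}\prod_{i\ne j}\Big(1-\frac{z_i}{z_j}\Big)R_\nu(z)(\det z)^a=\delta_{\nu,(-a,\dots,-a)}. \tag{A.5}$$

The monopole formula of the quiver $U(1)-\cdots-U(M-1)-[M]$ with background flux $s^M=\nu$ is
$$\sum_{s^1,\dots,s^{M-1}}h^{\Delta(s)}z^{\lambda}\prod_{l<M}\prod_\sigma\frac1{\varphi_{\mathrm{mult}_\sigma(s^l)}}=h^{\|\nu\|}R_\nu(z;h). \tag{A.6}$$
This formula was found in [10]. It follows from the theorem of [12] that the ring object of this quiver is the regular sheaf on the affine Grassmannian.

## B Proof of Lemma 3

Fix $s$ and make the substitution (2.5). Every letter discarded in the proof of Lemma 2 carries at least $c^{1/2}$, and has degree $0$ or $\pm1$ in each variable. So up to relative order $c^B$, the integrand is that of Lemma 2 times a finite sum of insertions. Each insertion is a product of symmetric Laurent polynomials, one for each node $l$ and flux value $\sigma$, with all exponents in $[-2B,2B]$.

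Such a polynomial is $(\det v)^{-2B}$ times a combination of products of at most $4B$ elementary symmetric polynomials. By the Pieri rule [13], multiplying $P_\kappa$ by an elementary symmetric polynomial raises each entry of $\kappa$ by $0$ or $1$. An insertion therefore changes each entry by at most $2B$.

Fix $\sigma$, with multiplicities $d_l$, and integrate the nodes in order using (A.3). The weight entering node $l$ is a partition. After that node, its first $d_l$ entries are at least $g_l-2B$. Each later node adds some $g_{l'}\ge0$ and lowers these entries by at most $2B$.

If $g_l>2NB$, these $d_l$ entries are still positive on reaching the flavor node. A nonzero result then requires $d_l\le d_N$. This holds for every $\sigma$, so $s^l\subset n$ as multisets. Since $S_l(\lambda)=\sum_is^l_i$, the lemma follows. ∎
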